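\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\textsf{OR}}
\newcommand{\CNF}{\textsf{CNF}}
\newcommand{\DNF}{\textsf{DNF}}
\newcommand{\llpor}{\textsf{LLP-OR}}
\newcommand{\ehs}{\textsf{Exact-Hitting-Set}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Hardness of Learning \OR{} from Label Proportions\\
without Parallel Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In learning from label proportions (LLP), the learner sees bags of examples and
only the average label of each bag. Guruswami and Saket proved that even when
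bags of size at most $2$ are consistent with an \OR, no constant fraction of
them can be efficiently satisfied by a \CNF{} with constantly many clauses,
unless $\mathrm{P}=\mathrm{NP}$. Their proof starts from Label Cover with
arbitrarily small soundness, and so depends on parallel repetition.

We give a short proof of this theorem whose only external ingredient is the
basic PCP theorem. The soundness analysis consists of one counting inequality
and a telescoping sum. It applies to every Boolean function of constantly many
clauses.
\end{abstract}

\section{Introduction}

A learner in the PAC model~\cite{Valiant} receives a label for each training
example. In \emph{learning from label proportions} (LLP) the examples come in
\emph{bags}, and all that is revealed about a bag is the fraction of its
examples labeled $1$. A hypothesis \emph{satisfies} a bag if it reproduces this
fraction, and the learner tries to satisfy as many bags as it can.

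With bags of size $1$, a consistent \OR{} is easy to find whenever one exists.
With bags of size at most $2$ that are consistent with an \OR,
Saket~\cite{Saket21} showed how to satisfy a $2/5$ fraction using a halfspace.
Guruswami and Saket~\cite{GS} then proved that no constant fraction is
achievable using an \OR, or even a \CNF{} with constantly many clauses. To
obtain an arbitrarily small constant, they begin with a Label Cover instance
whose gap has already been amplified by parallel repetition. It is natural to
ask:

\smallskip
\noindent\emph{Does this hardness follow directly from the small fixed gap in
the PCP theorem?}
\smallskip

\noindent We show that it does, by a short argument.

\begin{theorem}\label{thm:main}
Fix $\delta>0$ and $\ell\in\mathbb{Z}^+$. The following task is NP-hard: on
input a collection of bags of size at most $2$, all satisfied by some \OR,
output an $\ell$-clause \CNF{} satisfying at least a $\delta$ fraction of them.
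The task remains NP-hard if the output may be any Boolean function of $\ell$
clauses.
\end{theorem}

The statement for \CNF s is Theorem~1.1 of~\cite{GS}. The extension to other
functions of $\ell$ clauses comes for free, in their argument as in ours, so the
contribution of this paper is the proof, given in Sec.~\ref{sec:main}. The
separate results of~\cite{GS} on bounded-width \DNF s and on parities are not
treated here.

\subsection{Previous Related Work}

The complexity of satisfying small bags was studied for halfspaces
in~\cite{Saket21,Saket22}. To our knowledge, the only earlier proof of
Theorem~\ref{thm:main} is that of~\cite{GS}, which builds on a reduction of Khot
and Saket~\cite{KS}. It samples a random number of neighbors of a Label Cover
vertex, rules out collisions among their projected labels by decoding a
labeling, and then handles a sparse and a dense regime separately, the latter
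by a Chernoff bound. We keep four ideas from~\cite{GS}: building the two points
of a bag from a random set and its complement, analyzing one clause at a time,
disposing of negated literals by sparsity, and choosing a random scale so that
a clause typically detects either nothing or a great deal.

The Label Cover hardness used in~\cite{GS} combines the PCP
theorem~\cite{AS,ALMSS} with Raz's theorem~\cite{Raz}. Other analyses of
repeated games~\cite{FK,Holenstein,DS} can supply it as well, but each is a
substantial step of its own. Barto and Kozik~\cite{BK} avoid both PCPs and
parallel repetition for a list version of Label Cover. Their guarantee is that
some constraint fails, whereas we need almost all bags to fail. Like them, and
as in the Sherali--Adams hierarchy~\cite{SA}, we use variables indexed by small
subsets. Conditioning on a random number of samples, so that one more sample
changes little, is also a known device. It appears in the work of Feige and
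Kilian~\cite{FK} and, with a telescoping potential, in correlation
rounding~\cite{BRS,RT}. None of these results is used in our proof, apart from
the PCP theorem.

\subsection{Overview of Our Techniques}

We start from a hypergraph in which either some vertex set meets every edge
exactly once, or every vertex set fails to do so on an $\eps$ fraction of the
edges. A bag is a random bipartition of a product $e_1\times\dots\times e_s$ of
random edges. A clause detects some number $N$ of the tuples in this product,
and it separates the two points of the bag with probability $2^{1-N}$ if
$N\ge1$, and never if $N=0$. The intended \OR{} always has $N=1$. In the NO case
we want $N$ to be typically zero or large.

For this we sample further edges $f_1,\dots,f_t$, which act as \emph{filters}: a
tuple is detected only through a vertex set that meets all of them. Consider a
detected tuple and a fresh random edge. With probability at least $\eps$, either
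using the edge as a filter kills the tuple, or using it as a new factor of the
product turns the tuple into at least two. Each outcome moves the potential
$\E[2^{-N}]$. Since the potential stays in $[0,1]$, its movement is small on
average over $(s,t)$, and this bounds the probability of separating a bag.

\section{Preliminaries}

\subsection{Problem Definitions}

An instance of $\llpor[2]$ is a list of pairs $(B,\sigma)$, repetitions allowed,
where the bag $B\subseteq\{0,1\}^d$ has at most two points and
$\sigma\in\{0,1/2,1\}$. A function $h:\{0,1\}^d\to\{0,1\}$ satisfies
$(B,\sigma)$ if its average over $B$ equals $\sigma$. All our bags have the form
$(\{\bx,\bz\},1/2)$, and such a bag is satisfied exactly when
$h(\bx)\ne h(\bz)$. A \emph{clause} is a disjunction of any number of literals.

\subsection{Exact Hitting Set}

We use the PCP theorem in the following form.

\begin{theorem}[\cite{AS,ALMSS}]\label{thm:pcp}
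For some constant $\eps_0>0$, it is NP-hard to tell whether a formula in
conjunctive normal form with three literals per clause is satisfiable, or every
assignment falsifies at least an $\eps_0$ fraction of its clauses.
\end{theorem}

Put $\eps=\eps_0/7$. A routine gadget, in the style of~\cite{Schaefer}, gives a
more convenient starting point.

\begin{definition}\label{def:ehs}
An instance $\mc{H}(V,E)$ of \ehs{} consists of a vertex set $V$ and a list $E$
of edges, each a subset of $V$ of size $2$ or $3$. It is a \emph{YES instance}
if some $P^*\subseteq V$ has $|P^*\cap e|=1$ for all $e\in E$. It is a \emph{NO
instance} if
\begin{equation}\label{eqn:no}
  \Pr_{e\in E}\big[\,|P\cap e|\ne1\,\big]\ \ge\ \eps
  \qquad\text{for every } P\subseteq V.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:ehs}
Distinguishing YES from NO instances of \ehs{} is NP-hard.
\end{lemma}

\begin{proof}
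Given a formula from Theorem~\ref{thm:pcp}, take a vertex for each literal. For
each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, add new vertices
$\alpha_i,\beta_i$ and the seven edges
\[
  \{\alpha_1,\alpha_2,\alpha_3\},\qquad
  \{\alpha_i,\beta_i,\neg\lambda_i\},\qquad
  \{\lambda_i,\neg\lambda_i\}\qquad(i=1,2,3).
\]
From a satisfying assignment, form $P^*$ by taking the true literals, one
$\alpha_i$ per clause with $\lambda_i$ true, and each $\beta_i$ whose edge is
not yet met. Every edge is then met exactly once. Conversely, given $P$, set a
variable to true when its positive literal is in $P$. If $P$ meets all seven
edges of a clause exactly once, then some $\alpha_i\in P$, so
$\neg\lambda_i\notin P$ and $\lambda_i\in P$, and the clause is true. Thus each
falsified clause has an edge with $|P\cap e|\neq1$, which gives~\eqref{eqn:no}.
\end{proof}

\section{Hardness of LLP Learning \OR{} using $\ell$-clause \CNF}
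\label{sec:main}

This section establishes the following reduction.

\begin{theorem}\label{thm:reduction}
For fixed $\delta>0$ and $\ell\in\mathbb{Z}^+$, an instance $\mc{H}$ of \ehs{}
can be mapped in deterministic polynomial time to an instance $\mc{B}$ of
$\llpor[2]$ with these properties.\\
\textnormal{YES Case:} For a YES instance $\mc{H}$, some \OR{} of variables
satisfies every bag of $\mc{B}$.\\
\textnormal{NO Case:} For a NO instance $\mc{H}$, every function of $\ell$
clauses satisfies less than a $\delta$ fraction of $\mc{B}$.
\end{theorem}

Theorem~\ref{thm:main} follows by Lemma~\ref{lem:ehs}: run the learner on
$\mc{B}$ for its allotted time, and accept if it returns a hypothesis of the
required form that satisfies at least a $\delta$ fraction of the bags.

\subsection{Hardness Reduction}

Fix an integer $K>16\ell/(\eps\delta)$, and let $\mc{T}$ be the set of the
$K(K+1)/2$ pairs $(s,t)$ of nonnegative integers with $s+t<K$. There is one
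coordinate $(r,Y)$ for each $r\in[K]$ and each $Y\subseteq V$ with $|Y|\le K$.
The index $r$ serves only to deal with negated literals. A random bag is drawn
as follows.

\begin{enumerate}
\item Choose $r\in[K]$ and $(s,t)\in\mc{T}$ independently and uniformly.
\item Choose edges $e_1,\dots,e_s,f_1,\dots,f_t\in E$ independently and
uniformly. Let $A=e_1\times\dots\times e_s$; for $s=0$ this consists of the
empty tuple. Say that $Y\subseteq V$ \emph{witnesses}
$\ba=(a_1,\dots,a_s)\in A$ if
\[
  a_1,\dots,a_s\in Y
  \qquad\text{and}\qquad
  Y\cap f_j\ne\emptyset\ \text{ for all } j\in[t].
\]
\item Choose a uniformly random subset $J\subseteq A$.
\item Set $x_{r,Y}=1$ if $Y$ witnesses a tuple in $J$, and set $z_{r,Y}=1$ if
$Y$ witnesses a tuple in $A\setminus J$. All other coordinates of $\bx$ and
$\bz$ are $0$.
\item Output the bag $(\{\bx,\bz\},1/2)$.
\end{enumerate}

This procedure can be run on a uniformly random seed consisting of $r$, $(s,t)$,
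$K$ edges and $3^K$ bits, with unused parts ignored. The instance $\mc{B}$ lists
one bag per seed, so fractions of $\mc{B}$ are probabilities under the
procedure. As $K$ is constant, $\mc{B}$ has $O(|E|^K)$ bags in dimension
$O(|V|^K)$ and is computable in polynomial time.

\medskip\noindent\textbf{YES Case.}
Let $P^*$ meet every edge exactly once, and let $h^*$ be the \OR{} of all
coordinates $(r,Y)$ with $Y\subseteq P^*$. Exactly one tuple $\ba^*\in A$ has all
its entries in $P^*$, so subsets of $P^*$ witness no other tuple. The tuple
$\ba^*$ is witnessed by
$P^*\cap(e_1\cup\dots\cup e_s\cup f_1\cup\dots\cup f_t)$, a set of size at most
$s+t<K$. Hence $h^*(\bx)=1$ exactly when $\ba^*\in J$, and $h^*(\bz)=1$ exactly
when $\ba^*\notin J$. So $h^*$ satisfies every bag.

\subsection{NO Case}

Assume~\eqref{eqn:no}. It is enough to bound the effect of a single clause.

\begin{lemma}\label{lem:clause}
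Every clause $C$ has $\Pr[C(\bx)\ne C(\bz)]\le16/(\eps K)$.
\end{lemma}

Indeed, a function of $\ell$ clauses can differ on $\bx$ and $\bz$ only if one
of those clauses does. It therefore satisfies at most a
$16\ell/(\eps K)<\delta$ fraction of the bags, as Theorem~\ref{thm:reduction}
claims.

\begin{proof}[Proof of Lemma~\ref{lem:clause}]
If $C$ contains the negation of a coordinate $(r_0,Y)$, then $C(\bx)=C(\bz)=1$
whenever $r\ne r_0$, and the probability in question is at most $1/K$. So assume
that $C$ has no negated literals, and condition on $r$. Let $\mc{S}$ be the
family of sets $Y$ for which $(r,Y)$ occurs in $C$.

Call a tuple of $A$ \emph{live} if a member of $\mc{S}$ witnesses it, and let
$N$ be the number of live tuples. Then $C(\bx)=1$ exactly when $J$ contains a
live tuple, and $C(\bz)=1$ exactly when $A\setminus J$ does. Over the choice of
$J$, these values differ with probability $2^{1-N}\mathbf{1}_{N\ge1}$. For all
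$s,t\ge0$ define
\[
  p(s,t)=\E\big[2^{1-N}\mathbf{1}_{N\ge1}\big]
  \qquad\text{and}\qquad
  \Phi(s,t)=\E\big[2^{-N}\big]\in[0,1],
\]
with expectations over $e_1,\dots,e_s,f_1,\dots,f_t$. We must bound the average
of $p$ over $\mc{T}$.

\medskip\noindent\textbf{Adding one edge.}
Fix these $s+t$ edges. For each live $\ba$, let $P_{\ba}\subseteq V$ be the union
of the members of $\mc{S}$ that witness $\ba$. Draw one more uniform edge $g$.
If $g$ is used as $f_{t+1}$, then $\ba$ stays live exactly when $P_{\ba}$ meets
$g$. If instead $g$ is used as $e_{s+1}$, then $(\ba,v)$ is live exactly when
$\ba$ was live and $v\in P_{\ba}\cap g$. The numbers of live tuples in the two
cases are therefore
\[
  N_f=\sum_{\ba\text{ live}}\min\{1,|P_{\ba}\cap g|\}
  \qquad\text{and}\qquad
  N_e=\sum_{\ba\text{ live}}|P_{\ba}\cap g|.
\]
In particular $N_f\le N$ and $N_f\le N_e$, so both terms of
\[
  D=\big(2^{-N_f}-2^{-N}\big)+\big(2^{-N_f}-2^{-N_e}\big)
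\]
are nonnegative.

Suppose $N\ge1$, and pick a live $\ba$ before drawing $g$.
By~\eqref{eqn:no} applied to $P_{\ba}$, we have $|P_{\ba}\cap g|\ne1$ with
probability at least $\eps$. If $|P_{\ba}\cap g|=0$ then $N_f<N$, and if
$|P_{\ba}\cap g|\ge2$ then $N_f<N_e$. Either way,
$D\ge2^{-N_f-1}\ge2^{-N-1}$. Thus
$\E_g[D]\ge\eps\,2^{-N-1}\mathbf{1}_{N\ge1}$ always holds, and averaging over
the first $s+t$ edges gives
\begin{equation}\label{eqn:step}
  \frac{\eps}{4}\,p(s,t)\ \le\
  \big[\Phi(s,t+1)-\Phi(s,t)\big]+\big[\Phi(s,t+1)-\Phi(s+1,t)\big].
\end{equation}

\medskip\noindent\textbf{Telescoping.}
Sum~\eqref{eqn:step} over $\mc{T}$. For each of the $K$ values of $s$, the first
bracket telescopes to $\Phi(s,K-s)-\Phi(s,0)\le1$. For each of the $K$ values of
$m=s+t$, the second bracket telescopes to $\Phi(0,m+1)-\Phi(m+1,0)\le1$. The
right-hand sides thus add up to at most $2K$, and
\[
  \frac{1}{|\mc{T}|}\sum_{(s,t)\in\mc{T}}p(s,t)
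  \ \le\ \frac{2}{K(K+1)}\cdot\frac{4}{\eps}\cdot2K
  \ \le\ \frac{16}{\eps K}.\qedhere
\]
\end{proof}

\end{document}
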